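\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\Omega}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the nonrigidity of surfaces\\
with positive curvature and planar points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}
This note concerns a compact $C^\infty$ surface with boundary
$\ov{S}\subset\R^3$, parametrized by a plane domain, whose curvature is
positive away from finitely many interior planar points. Meziani
\cite{MEZ} showed that for each $k\in\Z^+$ such a surface carries a
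nontrivial infinitesimal bending of class $C^k$. It follows that there
are isometric, noncongruent pairs of surfaces arbitrarily $C^k$-close
to $S$. We give a short proof of this theorem.

The hypothesis has to be stated with care. The proof in \cite{MEZ} uses
that at each planar point the leading Taylor polynomial of the height
function has a positive Hessian determinant off the origin. This is
presented there as a consequence of the sign of the curvature, but it
is a separate condition, (1.3) below. We prove the theorem under this
same condition. We also show, in Section 4, that if the condition is
simply dropped, then the statement is false for every $k\ge 2$.

For the history of the subject see the survey \cite{SAB1}, and for the
local theory near a planar point see \cite{USM}. The closest works are
\cite{MEZ} and its sequels by de Lessa Victor and Meziani
\cite{LM1,LM2}. The paper \cite{LM1} also treats bendings of higher
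order; it includes a finite order hypothesis and uses it in the form
(1.3). In these papers the field of asymptotic directions is normalized
at the planar points and integrated globally. This leads to a
Bers--Vekua equation whose coefficients have poles, and the solvability
of that equation requires a theory of its own.

We keep the original coordinates. The classical first order system for
the tangential part of a bending field \cite{VEK} is then a uniformly
elliptic Beltrami equation with \emph{bounded} coefficients. As in
\cite{MEZ}, we obtain $C^k$ regularity by making a solution vanish to
high order at the planar points. We find such a solution as a product of
many H\"older continuous factors, each vanishing at one of these points,
by one application of a fixed point theorem. The $L^q$ method for
equations with bounded coefficients, and the use of fixed points to
model their solutions on holomorphic functions, go back to
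Bers--Nirenberg \cite{BN} and Bojarski \cite{BOJ}. Our products are
analogues of the generalized polynomials of Bers and Vekua. No existence
or representation theorem from these theories is used.

\section{A Beltrami equation and its solutions with high order zeros}
In this section we attach a Beltrami coefficient to $S$ and solve the
corresponding equations.

Let $\om\subset\C$ be a bounded domain with $C^\infty$ boundary, write
$z=s+it$, and let
\begin{equation}
\ov{S}=\{R(s,t);\ (s,t)\in\ov{\om}\},
\end{equation}
where $R:\ov{\om}\to\R^3$ is a $C^\infty$ embedding. The surfaces with
$H_1(S)=0$ of \cite{MEZ} are of this form. Denote by $N$ the unit normal,
by $K$ the Gaussian curvature, and put $e=R_{ss}\cdot N$,
$f=R_{st}\cdot N$, $g=R_{tt}\cdot N$. We assume that there is a finite
set $P=\{p_1,\dots,p_l\}\subset\om$ with
\begin{equation}
K>0\quad\text{on }\ov{\om}\setminus P .
\end{equation}
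Extend $R$ to a $C^\infty$ immersion of $\ov{D}$, where $D\supset\ov{\om}$
is a bounded domain so small that $K>0$ on $\ov{D}\setminus P$. Orient
$N$ so that the second fundamental form is positive there. The condition
at $p_j$ is that for some integer $m_j\ge0$ and some $c,C>0$,
\begin{equation}
c\,|z-p_j|^{m_j}I\ \le\ \begin{pmatrix}e&f\\ f&g\end{pmatrix}\ \le\
C\,|z-p_j|^{m_j}I\qquad\text{near }p_j .
\end{equation}
This does not depend on the coordinates. For a graph over the tangent
plane, the matrix is a smooth positive multiple of the Hessian of the
height function. So (1.3) says exactly that the height function begins
with a homogeneous polynomial of degree $m_j+2$ whose Hessian is
definite off the origin. Points where $K>0$ satisfy (1.3) with $m_j=0$,
so we may assume that $l\ge1$.

On $\ov{D}\setminus P$ define
\begin{equation}
\mu=\frac{e-g+2if}{e+g},\qquad\text{so that}\qquad
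1-|\mu|^2=\frac{4(eg-f^2)}{(e+g)^2}.
\end{equation}
By (1.2) and (1.3), there is a constant $\kappa<1$ with $|\mu|\le\kappa$.

We need two textbook facts.
\begin{enumerate}
\item[(a)] (See \cite[Chapter V]{AHL}.) Let $q>2$, $\alpha=1-2/q$, and let
$h\in L^q(\C)$ vanish outside $D$. The Cauchy transform
$Th=\frac1{\pi z}*h$ belongs to $W^{1,q}_{\rm loc}(\C)$ and satisfies
\[
(Th)_{\ov z}=h,\qquad \|(Th)_z\|_q\le A_q\|h\|_q,\qquad
|Th(z)-Th(z')|\le B_q\|h\|_q|z-z'|^\alpha ,
\]
where $A_q\to1$ as $q\to2$.
\item[(b)] (Kakutani--Fan--Glicksberg \cite{FAN,GLI}.) Let $X$ be a
nonempty compact convex subset of a Hausdorff locally convex space. If
$\Phi$ assigns to each $h\in X$ a nonempty convex set $\Phi(h)\subset X$
and has a closed graph, then $h\in\Phi(h)$ for some $h$.
\end{enumerate}

\begin{prop}
Let $a,b\in L^\infty(D)$ and $\gamma>0$. There are an open set $\om'$ with
$\ov{\om}\subset\om'\subset D$ and a continuous solution
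$w\in W^{1,2}(\om')$ of
\begin{equation}
w_{\ov z}=\mu\re w_z+aw+b\ov{w}
\end{equation}
such that $w\not\equiv0$ on $\om$ and $w=O(|z-p_j|^\gamma)$ at every $p_j$.
\end{prop}

\begin{proof}
Fix $q>2$ with $\kappa A_q<1$, and then $\rho>0$ with
\begin{equation}
\kappa\,(|D|^{1/q}+A_q\rho)+1\le\rho .
\end{equation}
Let $z_1,\dots,z_n$ be the list in which each $p_j$ occurs $M$ times,
where $M\alpha\ge\gamma$. We shall choose first $M$ large and then $\om'$
close to $\om$. Let $X$ be the set of all $h=(h_1,\dots,h_n)\in L^q(\om')^n$
with $\|h_\nu\|_q\le\rho$ for every $\nu$. In the weak topology, $X$ is
compact, convex and metrizable. For $h\in X$, extended by zero, put
\[
W_\nu=z-z_\nu+Th_\nu(z)-Th_\nu(z_\nu),\qquad
w=\prod_{\nu}W_\nu,\qquad Q_\nu=\prod_{\nu'\ne\nu}W_{\nu'} .
\]
By (a), $|W_\nu|\le C_0|z-z_\nu|^\alpha\le C_1$ on $D$, with constants
independent of $n$, $\om'$ and $h$. Hence $w=O(|z-p_j|^{\gamma})$ for every
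$h\in X$. Also $w\in W^{1,q}_{\rm loc}(\C)$ and
\[
w_{\ov z}=\sum_\nu Q_\nu h_\nu,\qquad
w_z=\sum_\nu Q_\nu\bigl(1+(Th_\nu)_z\bigr).
\]
Denote by $F(h)$ the right side of (1.5) for this $w$, and set
\[
\Phi(h)=\Bigl\{h'\in X;\ \sum_\nu Q_\nu h'_\nu=F(h)\ \text{a.e. in }\om'\Bigr\}.
\]
If $h\in\Phi(h)$, then $w$ solves (1.5). We check the hypotheses of (b).

The set $\Phi(h)$ is convex. When $h$ converges weakly in $X$, the
$W_\nu$ converge uniformly on $D$, by (a) and the Arzel\`a--Ascoli
theorem, and the $(Th_\nu)_z$ converge weakly in $L^q$. Thus both sides
of the equation defining $\Phi$ pass to weak limits in $(h,h')$, and the
graph of $\Phi$ is closed.

To see that $\Phi(h)$ is not empty, let $\Lambda=\|a\|_\infty+\|b\|_\infty$.
Since $|w|=\frac1n\sum_\nu|Q_\nu||W_\nu|$, we have
\[
|F(h)|\le G:=\sum_\nu|Q_\nu|\,\beta_\nu,\qquad\text{where}\quad
\beta_\nu=\kappa\,|1+(Th_\nu)_z|+\frac{\Lambda C_1}{n}.
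\]
Fix $M$ so large that $n\ge\Lambda C_1|D|^{1/q}$. Then (1.6) gives
$\|\beta_\nu\|_{L^q(\om')}\le\rho$. Therefore the functions
\[
h'_\nu=\frac{F(h)}{G}\,\frac{\ov{Q_\nu}}{|Q_\nu|}\,\beta_\nu
\qquad(\text{with }0/0=0)
\]
define an element of $\Phi(h)$. By (b), some $h\in X$ yields a solution $w$.

Finally, suppose that $w=0$ on $\om$. We know that $w/z^n\to1$ at infinity,
that $w_{\ov z}=0$ a.e.\ outside $\om'$, and that
$\|w_{\ov z}\|_q\le nC_1^{n-1}\rho$. Green's formula for $w/(z-p_1)^{n+1}$
on large discs and H\"older's inequality give
\[
\pi=\Bigl|\int_{\om'\setminus\om}\frac{w_{\ov z}}{(z-p_1)^{n+1}}\,ds\,dt\Bigr|
\le\frac{nC_1^{n-1}\rho}{\operatorname{dist}(p_1,\pa\om)^{n+1}}\,
|\om'\setminus\om|^{1-1/q}.
\]
This is impossible if $\om'$ was chosen with $|\om'\setminus\om|$ small enough.
\end{proof}

\section{Equations of the bending fields in terms of $\mu$}
An infinitesimal bending of $S$ of class $C^k$ is a field
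$U\in C^k(\ov{\om},\R^3)$ with
\begin{equation}
dR\cdot dU=0 .
\end{equation}
It is trivial if $U=A\times R+B$ for constant vectors $A$ and $B$.

Any field $U$ is determined, through an invertible matrix that is smooth
on $\ov{D}$, by the functions
\[
u=R_s\cdot U,\qquad v=R_t\cdot U,\qquad \phi=N\cdot U .
\]
Equation (2.1) reads
\[
u_s=R_{ss}\cdot U,\qquad v_t=R_{tt}\cdot U,\qquad u_t+v_s=2R_{st}\cdot U .
\]
Put $w=u+iv$, so that $2w_{\ov z}=u_s-v_t+i(u_t+v_s)$ and
$2\re w_z=u_s+v_t$. Splitting $U$ into its normal and tangential parts,
we see that (2.1) is equivalent to
\begin{equation}
2w_{\ov z}=(e-g+2if)\,\phi+\ell_1(w),\qquad
2\re w_z=(e+g)\,\phi+\ell_2(w).
\end{equation}
Here $\ell_1$ and $\ell_2$ are $\R$-linear in $w$, with coefficients in
$C^\infty(\ov{D})$, and $\ell_2$ is real valued. Off $P$, the second
equation is
\begin{equation}
\phi=\frac{2\re w_z-\ell_2(w)}{e+g},
\end{equation}
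and the first then becomes (1.5), with $a$ and $b$ defined by
\begin{equation}
aw+b\ov{w}=\tfrac12\bigl(\ell_1(w)-\mu\,\ell_2(w)\bigr).
\end{equation}
In particular $a$ and $b$ are bounded.

\begin{prop}
Let $w$ be given by Proposition 1.1 for the coefficients $(2.4)$, and let
$\phi$ be given by $(2.3)$. The corresponding field $U$ is a $C^\infty$
solution of $(2.1)$ on $\om'\setminus P$, and for every multi-index $\beta$,
\begin{equation}
\pa^\beta U=O\bigl(|z-p_j|^{\gamma-m_j-1-|\beta|}\bigr)\qquad\text{at }p_j .
\end{equation}
\end{prop}

\begin{proof}
As a real system, (1.5) is uniformly elliptic, because
$|\xi w-\mu\re(\ov{\xi}w)|\ge(1-\kappa)|\xi||w|$ for all $\xi,w\in\C$. We use
interior regularity for elliptic systems with smooth coefficients
\cite[Chapter 5]{TAY}: weak solutions are smooth, and on a compact subset
each derivative is bounded by $C\sup|w|$, where $C$ depends on the
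coefficients only through the ellipticity constant and bounds on finitely
many derivatives. Thus $w$ and $U$ are smooth off $P$, and (2.2) holds there.

Let $r=|z-p_j|$. The smooth functions $e,f,g$ are $O(r^{m_j})$, so by
Taylor's formula their derivatives of order $|\beta|$ are
$O(r^{m_j-|\beta|})$. Since $e+g\ge 2cr^{m_j}$, it follows that
\[
\pa^\beta\frac1{e+g}=O(r^{-m_j-|\beta|}),\qquad
\pa^\beta\mu,\ \pa^\beta a,\ \pa^\beta b=O(r^{-|\beta|}).
\]
For small $\delta>0$, the function $w(p_j+\delta z)$ therefore solves, on
the annulus $\frac12<|z|<2$, an equation of the form (1.5) whose
coefficients have all derivatives bounded independently of $\delta$. This
function is $O(\delta^\gamma)$. The interior estimates on $|z|=1$ give
$\pa^\beta w=O(r^{\gamma-|\beta|})$, and (2.5) follows from (2.3).
\end{proof}

\section{Main Results}

\begin{theo}
Suppose that the surface $(1.1)$ satisfies $(1.2)$ and $(1.3)$, and let
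$k\in\Z^+$. Then $S$ has a nontrivial infinitesimal bending
$U\in C^k(\ov{\om},\R^3)$. It can be chosen $C^\infty$ on
$\ov{\om}\setminus P$, with all derivatives of order at most $k$ equal to
zero on $P$.
\end{theo}

\begin{rem}
Condition (1.2) alone does not suffice, as Proposition 4.1 shows. We make
no claim about planar points of finite order with a degenerate leading
term, such as the origin on the graph of $s^4+t^4+(s^2+t^2)^3$. The proof
in \cite{MEZ} does not apply to these points either.
\end{rem}

We first record the nonrigidity statement, which follows by the classical
argument also used in \cite{MEZ}.

\begin{theo}
Under the same hypotheses, every $C^k$-neighborhood of $S$ contains two
$C^k$ surfaces related by an isometry that is not induced by an isometry
of $\R^3$.
\end{theo}

\begin{proof}
Take $U$ from Theorem 3.1. For small $\sigma>0$, the maps
$R_\pm=R\pm\sigma U$ are embeddings $C^k$-close to $R$, and both induce the
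metric $dR^2+\sigma^2dU^2$. Suppose that $R_-=\Psi\circ R_+$ for an isometry
$\Psi$ of $\R^3$. As $U$ and $dU$ vanish at $p_1$, the map $\Psi$ fixes the
tangent plane of $S$ at $R(p_1)$ pointwise. If $\Psi$ is the identity, then
$U=0$. If $\Psi$ is the reflection in that plane, then $R=\frac12(R_++R_-)$
takes its values in the plane, contrary to (1.2).
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Apply Propositions 1.1 and 2.1 with $\gamma=k+2+\max_jm_j$. By (2.5), all
derivatives of $U$ of order at most $k$ tend to zero at each $p_j$. Setting
$U=0$ on $P$, we obtain a $C^k$ solution of (2.1) on $\om'\supset\ov{\om}$
with the stated vanishing. If $U=A\times R+B$ on $\om$, then $dU(p_1)=0$
gives $A\times R_s=A\times R_t=0$ at $p_1$, so $A=0$. Then $B=U(p_1)=0$.
Hence $w=0$ on $\om$, contrary to Proposition 1.1.
\end{proof}

\section{A rigid surface with one planar point}
This section is not needed for the proof above. It shows that (1.3) cannot
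be omitted. The method is the classical Fourier decomposition of the
bendings of a surface of revolution; see \cite{SAB2,SAB3} for related
rigidity results.

\begin{prop}
There is a $C^\infty$ graph over the closed unit disc, with $K>0$ except at
one interior planar point, all of whose $C^2$ infinitesimal bendings are
trivial.
\end{prop}

\begin{proof}
Let $z=r\mathrm{e}^{i\theta}$ and $\tau=-\log r$. Choose a nonzero smooth
function $\chi\ge0$ supported in $(0,1)$, and define $\psi(r)$ by
$\psi(0)=0$ and
\[
\psi'(r)=\exp\Bigl(-\int_0^\tau\lambda\Bigr),\qquad
\lambda(\tau)=\mathrm{e}^{-\tau}+\mathrm{e}^{\tau}\sum_{j\ge1}\chi(\tau-j^2).
\]
We have $\tau^{-1}\int_0^\tau\lambda\to\infty$, and each derivative of
$\lambda$ is $O(\mathrm{e}^\tau)$. So all derivatives of $\psi$ tend to zero
at $r=0$, faster than any power of $r$. The graph $R=(s,t,\psi(r))$ is
therefore smooth, with a planar point at the origin. For $r>0$ we have
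$r\psi''=\lambda\psi'>0$, and so $K>0$.

Let $U=(\xi,\eta,\zeta)$ be a $C^2$ bending. After subtracting a trivial one,
we may assume that $\zeta$ and $d\zeta$ vanish at the origin. Equation (2.1) is
\[
\xi_s=-\psi_s\zeta_s,\qquad \eta_t=-\psi_t\zeta_t,\qquad
\xi_t+\eta_s=-\psi_s\zeta_t-\psi_t\zeta_s .
\]
Eliminating $\xi$ and $\eta$ in the sense of distributions gives
$\psi_{tt}\zeta_{ss}-2\psi_{st}\zeta_{st}+\psi_{ss}\zeta_{tt}=0$, that is,
$r^2\zeta_{rr}+\lambda(r\zeta_r+\zeta_{\theta\theta})=0$. Let $y(r)$ be the
Fourier coefficient of $\cos n\theta$ or $\sin n\theta$ in $\zeta$, where
$n\ge0$. Then
\[
r^2y''+\lambda\,(ry'-n^2y)=0,\qquad y=O(r^2),\qquad y'=O(r).
\]
Suppose that $y\not\equiv0$. By uniqueness for this equation, $y$ is not
constant on any interval $(0,r)$. Since
$(\psi'yy')'=\psi'y'^2+n^2\psi''y^2/r$, it follows that $yy'>0$ on $(0,1]$.
Thus $\omega=ry'/y$ is finite and positive for all $\tau\ge0$, and
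\[
\frac{d\omega}{d\tau}=\omega^2-\omega+\lambda\,(\omega-n^2).
\]
If $\omega$ ever reached $n^2+2$, we would have $d\omega/d\tau\ge\omega^2/2$
from then on, and $\omega$ would blow up. So $\omega<n^2+2$. Likewise
$\omega(\tau_0)<\frac32$ whenever $n^2\lambda\le\frac14$ on
$[\tau_0,\tau_0+3]$. Otherwise $d\omega/d\tau\ge\frac29\omega^2$ on that
interval, and $\omega$ would blow up within it. By the definition of
$\lambda$, the remaining values $\tau_0\in[0,\tau]$ form a set of measure
$O(\sqrt\tau)$ as $\tau\to\infty$. Hence
\[
\log\frac{y(1)}{y(r)}=\int_0^\tau\omega\le\tfrac32\,\tau+O(\sqrt\tau),
\]
which contradicts $y=O(r^2)$. Therefore $\zeta=0$. Then
$\xi_s=\eta_t=\xi_t+\eta_s=0$, and $U$ is trivial.
\end{proof}

\end{document}
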